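\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\LG}{\mathcal{LG}^+}
\newcommand{\DD}{\mathbf{D}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Special Lagrangian webbing at arbitrary intersection points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two positive Lagrangian submanifolds of a Calabi-Yau manifold of dimension at least three are connected by a $C^{1,\alpha}$ geodesic near every point of their intersection. The Maslov index is arbitrary and the intersection need not be transverse. The level sets of the Hamiltonian sweep out imaginary special Lagrangian cylinders, which undergo a Morse surgery as they cross the point. In dimension two, such a geodesic exists if and only if the pair of tangent planes avoids an explicit exceptional set, which has non-empty interior. In particular, we answer a question of Solomon and Yuval: the positive Lagrangian Grassmannian of $\C^n$ is geodesically connected for $n\ge3$ and is not for $n=2$. At transverse points of Maslov index $0$ or $n$, where $C^{1,1}$ geodesics were known, we obtain smooth ones. At other points we show that $C^{1,1}$ regularity can fail.
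\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

\subsection{Setting}
Throughout, $(X,\omega,J,\Omega)$ is a K\"ahler manifold of complex dimension $n\ge2$ together with a nowhere zero holomorphic $n$-form. We call it \emph{Calabi-Yau} without assuming that its metric $g$ is Ricci flat. An oriented Lagrangian is \emph{positive} when $\real\Omega$ restricts to a positive form on it. The argument of $\Omega$ along it, called the \emph{phase}, then lies in $(-\frac\pi2,\frac\pi2)$. A Lagrangian on which $\real\Omega$ vanishes, oriented by $\imag\Omega$, is \emph{imaginary special}.

Solomon~\cite{S1,S2} introduced a non-positively curved metric on each Hamiltonian isotopy class of positive Lagrangians as an approach to the existence and uniqueness of special Lagrangians. Its geodesics solve a degenerate elliptic equation, for which Rubinstein and Solomon~\cite{RS} constructed weak solutions in the case of graphs in $\C^n$. Solomon and Yuval~\cite{SY1} found that the level sets of the Hamiltonian of a geodesic sweep out imaginary special Lagrangian cylinders. This \emph{cylindrical transform} replaces the geodesic equation by a family of elliptic problems. The family degenerates at the critical points of the Hamiltonian, which are intersection points of the two ends of the geodesic. One is thus led to the following local problem.

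\begin{dfn}\label{dfn:local}
Let $\Lambda_0,\Lambda_1\subset X$ be smoothly embedded positive Lagrangians and let $q\in\Lambda_0\cap\Lambda_1$. Let $B\subset\R^n$ be an open ball centered at $0$. A \emph{local geodesic} from $\Lambda_0$ to $\Lambda_1$ at $q$ is a $C^1$ map $\Psi:B\times[0,1]\to X$ with the following properties.
\begin{enumerate}[(a)]
\item Each $\Psi_t=\Psi(\cdot,t)$ is an embedding with $\Psi_t(0)=q$ and $\Psi_t^*\real\Omega>0$, and $\Psi_i(B)\subset\Lambda_i$ for $i=0,1$.
\item There is a function $h\in C^1(B)$ with $h(0)=0$, the \emph{Hamiltonian}, such that
\begin{equation}\label{eq:geodesic}
\Psi^*\omega=dt\wedge dh,\qquad i_{\partial_t}\Psi^*\real\Omega=0.
\end{equation}
\end{enumerate}
A \emph{linear geodesic} is a local geodesic at $0\in\C^n$ for which every $\Psi_t$ is linear.
\end{dfn}

Equations~\eqref{eq:geodesic} say that the open submanifolds $U_t=\Psi_t(B)$ are Lagrangian, and that $\Psi$ is a horizontal lifting of the path $(U_t)_t$ in which the Hamiltonian is independent of time. This is the geodesic equation of~\cite{SY1,SY2}. Those papers require $\Psi$ to be smooth in polar coordinates about $0$, whereas we specify its regularity in each statement.

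The main theorem of Solomon and Yuval~\cite[Theorem~1.1]{SY2} provides a $C^{1,1}$ local geodesic when $q$ is a transverse intersection point of Maslov index $0$ or $n$. Its cylinders form a family shrinking to $q$, which they call special Lagrangian webbing. For the other indices, they expect a family of cylinders to pass through $q$ by a surgery~\cite[Section~1.3.1]{SY2}, and they ask whether even the tangent spaces are connected by a geodesic~\cite[Question~1.8]{SY2}. Webbing is also the starting point of the recent approach of Kapota and Solomon~\cite{KS} to the Thomas--Yau conjecture, in which such surgeries are part of a conjectural continuation procedure.

\subsection{Statement of results}
We determine exactly when a local geodesic exists. In dimension at least three, neither the hypothesis on the Maslov index nor transversality is needed.

\begin{thm}\label{thm:main}
Let $n\ge3$, let $\Lambda_0,\Lambda_1\subset X$ be smoothly embedded positive Lagrangians, and let $q$ be any point of $\Lambda_0\cap\Lambda_1$. Fix an integer $0<p<n$.
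\begin{enumerate}[(a)]
\item For some $\alpha>0$, there is a $C^{1,\alpha}$ local geodesic $\Psi$ from $\Lambda_0$ to $\Lambda_1$ at $q$ with Hamiltonian
\[
h=\tfrac12\left(x_1^2+\dots+x_p^2-x_{p+1}^2-\dots-x_n^2\right).
\]
It is smooth where $h\neq0$. One can take $\alpha=\frac12$ if $n=4$, and any $\alpha<1$ if $n\ge5$.
\item For each $c$ near $0$, the restriction of $\Psi$ to $(h^{-1}(c)\setminus\{0\})\times[0,1]$ is a smooth imaginary special Lagrangian immersion, whose two ends are embedded in $\Lambda_0$ and $\Lambda_1$.
\end{enumerate}
\end{thm}

\begin{rem}
As $c$ decreases through $0$, the cylinders in part~(b) change from $S^{p-1}\times D^{n-p}\times[0,1]$ to $D^p\times S^{n-p-1}\times[0,1]$. When $q$ is transverse and $p$ is its Maslov index, this is the surgery described in~\cite[Section~1.3.1]{SY2}.
\end{rem}

In dimension two there is an obstruction. Let $\LG(n)$ be the Grassmannian of positive Lagrangian subspaces of $\C^n$, and let $P_0,P_1\in\LG(n)$ have phases $\vartheta_0,\vartheta_1$. There are an orthonormal basis $f_1,\dots,f_n$ of $P_0$ and \emph{angles} $\beta_j\in[0,\pi)$, the latter unique up to order, such that $P_1=\bigoplus_je^{\ii\beta_j}\R f_j$. The \emph{Maslov index} of the pair is the integer
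\[
m=\frac1\pi\Big(\sum_j\beta_j+\vartheta_0-\vartheta_1\Big).
\]

\begin{dfn}
A pair $P_0,P_1\in\LG(2)$ is \emph{exceptional} if it is transverse of Maslov index $1$, the angles are not both equal to $\frac\pi2-\vartheta_0$, and
\[
\sin\beta_1\sin\beta_2\ \ge\ \cos\vartheta_0\cos\vartheta_1.
\]
\end{dfn}

For example, the pairs with $P_0=\R^2$ and $\beta_1,\beta_2\in(\frac\pi4,\frac\pi2)$ are exceptional, and so are all nearby pairs.

\begin{thm}\label{thm:two}
Let $n=2$, let $\Lambda_0,\Lambda_1\subset X$ be smoothly embedded positive Lagrangians, and let $q\in\Lambda_0\cap\Lambda_1$. A local geodesic from $\Lambda_0$ to $\Lambda_1$ at $q$ exists if and only if the pair $T_q\Lambda_0,T_q\Lambda_1$ is not exceptional. In that case, for every $\alpha<1$ there is one of class $C^{1,\alpha}$. If $q$ is not a transverse intersection point, then for every finite $k$ there is one of class $C^k$.
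\end{thm}

The next theorem shows that higher regularity is usually available, but not always. In particular, the range $\alpha<1$ in Theorem~\ref{thm:two} is optimal.

\begin{thm}\label{thm:regularity}
Let $\Lambda_0,\Lambda_1,q$ be as in Definition~\ref{dfn:local}.
\begin{enumerate}[(a)]
\item If $q$ is transverse of Maslov index $0$ or $n$, there is a $C^\infty$ local geodesic at $q$ whose Hamiltonian is a definite quadratic form.
\item Given $T_q\Lambda_0$, suppose $T_q\Lambda_1$ lies outside a certain set of measure zero. If $n=2$, suppose also that the pair is not exceptional. Then for every finite $k$ there is a $C^k$ local geodesic at $q$.
\item In $\C^2$ there are real analytic $\Lambda_0,\Lambda_1$, meeting transversally at $0$ with non-exceptional tangent planes, that admit no $C^{1,1}$ local geodesic at $0$. In $\C^3$ there are real analytic $\Lambda_0,\Lambda_1$ through $0$ that admit no $C^\infty$ local geodesic at $0$.
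\end{enumerate}
\end{thm}

The proofs begin with the linear problem. The following answers~\cite[Question~1.8]{SY2}.

\begin{thm}\label{thm:linear}
Let $P_0,P_1\in\LG(n)$.
\begin{enumerate}[(a)]
\item If $n\ge3$ and $0<p<n$, there are infinitely many linear geodesics from $P_0$ to $P_1$ with Hamiltonian of signature $(p,n-p)$.
\item If $n=2$, there is a linear geodesic from $P_0$ to $P_1$ if and only if the pair is not exceptional.
\end{enumerate}
\end{thm}

Along a linear geodesic with indefinite Hamiltonian, the phase oscillates periodically. When $n\ge3$, the rotation of the subspace over one period can be varied in every direction, and after many periods any endpoint can be reached. When $n=2$, this rotation is rigid.

Theorem~\ref{thm:integration} then constructs a local geodesic tangent to a given linear geodesic with non-degenerate Hamiltonian. As in~\cite{SY2}, we perturb the cylinders of the linear geodesic. However, the cylinders are now non-compact, one of them is a cone, and the perturbations must fit together across the cone with more than two derivatives. We solve first on the cone, next to finite order in the direction transverse to it, and finally on the remaining cylinders. The regularity obtained is governed by the decay rate of harmonic functions on the cone, which is always fast enough when $n\ge3$. Tangencies in dimension two are treated separately, using a center manifold of pseudoholomorphic strips.

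\subsection{Directions for future research}
\subsubsection{From local to global}
Our results are local. The linear geodesics of Theorem~\ref{thm:linear}(a) may wind many times, and we do not know which of them occur as tangents to geodesics of closed Lagrangians. Nor do we show that a given family of compact cylinders can be continued through $q$, as the programs of~\cite{KS,SY2} require. For $n\ge3$, Theorem~\ref{thm:integration} does show that no non-degenerate linear model is locally obstructed.

\subsubsection{Regularity limitations}
The obstruction in Theorem~\ref{thm:two} resembles the one that Lempert and Vivas~\cite{LV} found at a fixed point for geodesics of K\"ahler metrics. The resonances behind Theorem~\ref{thm:regularity}(c) resemble those found in that setting by Hu~\cite{Hu}. In the analogy with Bishop disks drawn in~\cite{SY2}, Theorem~\ref{thm:regularity}(a) corresponds to the theorem of Kenig and Webster~\cite{KW} on elliptic complex points, while indefinite Hamiltonians correspond to hyperbolic points~\cite{MW,SZ}. For $n\ge3$, we do not claim that the exponents in Theorem~\ref{thm:main} are optimal.

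\begin{qu}
For $n\ge3$, does every transverse intersection point admit a $C^{1,1}$ local geodesic?
\end{qu}

\subsection{Outline}
Section~\ref{sec:background} fixes conventions and states the results we quote. Section~\ref{sec:linear} proves Theorem~\ref{thm:linear} and computes the Jacobi operator of a linear geodesic. Section~\ref{sec:approx} constructs approximate geodesics and reduces the problem to a scalar equation on each cylinder, which is solved in Section~\ref{sec:cylinders}. Section~\ref{sec:local} assembles the cylinders into a geodesic and proves Theorems~\ref{thm:main},~\ref{thm:two} and~\ref{thm:regularity}.

\section{Background}\label{sec:background}

\subsection{Rescaling}
For $x\in\R^n$, write $r=|x|$ and $dx=dx_1\wedge\dots\wedge dx_n$. For non-integer $s$, we denote by $C^s$ the usual H\"older class. Multiplying $\Omega$ by a positive constant does not affect Definition~\ref{dfn:local}. So we may fix Darboux coordinates centered at $q$ in which $J$ and $\Omega$ agree at the origin with the standard structures of $\C^n$.

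For $\rho>0$, we rescale a function $v$ and a map $\Psi$ to $\C^n$ by
\[
v_{(\rho)}(x,t)=\rho^{-2}v(\rho x,t),\qquad \Psi_{(\rho)}(x,t)=\rho^{-1}\Psi(\rho x,t).
\]
At the same time, we replace $\Omega$ and $g$ by $\rho^{-n}$ and $\rho^{-2}$ times their pull-backs under multiplication by $\rho$. The rescaled $\Omega$ and $g$ extend smoothly to $\rho=0$, where they are standard.

\subsection{Local geodesics and their linear parts}
Let $(\Psi_t)_t$ be a $C^1$ family of positive Lagrangian embeddings with phase $\theta$, and let $\nabla h$ denote the gradient of $h$ along $U_t$. The first equation in~\eqref{eq:geodesic} says that the normal part of $\partial_t\Psi$ is $-J\nabla h$, and the second then determines the tangential part. As in~\cite[Remark~5.6]{S1}, the two together are equivalent to
\begin{equation}\label{eq:velocity}
\partial_t\Psi=-(J+\tan\theta)\nabla h.
\end{equation}
In particular, where $dh\ne0$, a local geodesic immerses $h^{-1}(c)\times[0,1]$. By~\eqref{eq:geodesic}, both $\omega$ and $\real\Omega$ vanish on this immersion. These immersions are the cylinders of~\cite{SY1}.

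The following is a $C^1$ version of~\cite[Lemma~5.1]{SY2}.

\begin{lemma}\label{lem:blowup}
Let $\Psi$ be a local geodesic with Hamiltonian $h$. Then $dh=dh_2+o(r)$ for a quadratic form $h_2$, and the \emph{linear part} $\ell_t=(d\Psi_t)_0$ is a linear geodesic with Hamiltonian $h_2$. If $\Psi$ is $C^{1,1}$, then $dh=dh_2+O(r^2)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:velocity}, we have $\partial_t\Psi=\mathcal V(x,t)\,dh_x$, where $\mathcal V$ is an injective matrix depending smoothly on $\Psi$ and $d\Psi_t$. Hence
\[
\Psi_t(x)-\Psi_0(x)=\Big(\int_0^t\mathcal V(x,t')\,dt'\Big)dh_x.
\]
For a fixed small $t>0$ and $x$ near $0$, the integral has a left inverse that is continuous in $x$, and Lipschitz if $\Psi$ is $C^{1,1}$. So $dh$ differs from a linear $1$-form by $o(r)$, respectively $O(r^2)$. This linear form is the limit of the exact forms $dh_{(\rho)}$, so it equals $dh_2$ for a quadratic form $h_2$. Differentiating the displayed identity at $x=0$, now for all $t$, shows that $\ell$ satisfies~\eqref{eq:velocity}.
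\end{proof}

Part~(a) of the next proposition restates~\cite[Proposition~3.8]{SY2}. Part~(b) combines Theorem~1.5, Lemma~3.14 and Remark~1.2 of~\cite{SY2}.

\begin{prop}\label{prop:SY}\mbox{}
\begin{enumerate}[(a)]
\item After a linear change of coordinates on $\R^n$ and a special unitary one on $\C^n$, every linear geodesic takes the form
\begin{equation}\label{eq:normal}
\ell_t(x)=(w_1(t)x_1,\dots,w_n(t)x_n),\qquad h=\tfrac12\sum_j\epsilon_jx_j^2,\qquad\epsilon_j\in\{0,\pm1\}.
\end{equation}
\item A transverse pair in $\LG(n)$ is connected by a linear geodesic with definite Hamiltonian if and only if its Maslov index is $0$ or $n$.
\end{enumerate}
\end{prop}

\subsection{Center manifolds}
The following is a special case of a theorem of Mielke~\cite{Mie}; see also~\cite[Chapter~2]{HI}. We use it only for tangencies in dimension two.

\begin{thm}\label{thm:Mielke}
Let $\mathcal L$ be a closed densely defined operator on a real Hilbert space $\mathcal H$, and give its domain $\mathcal D$ the graph norm. Suppose that in some strip about the imaginary axis the spectrum of $\mathcal L$ is $\{0\}$, with finite dimensional spectral subspace $\mathcal E$. Suppose also that the resolvent at $\lambda$ is $O(|\lambda|^{-1})$ for large imaginary $\lambda$. Let $\mathcal N$ be a smooth map from a neighborhood of $0\in\mathcal D$ to $\mathcal H$ with $\mathcal N(0)=0$ and $d\mathcal N_0=0$. Then, for every finite $k\ge2$, there are a ball $B\subset\mathcal E$ about $0$, a $C^k$ map $y:B\to\mathcal D$ with $y(x)=x+O(|x|^2)$, and a $C^k$ vector field $\xi$ on $B$, such that
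\[
dy(\xi)=\mathcal Ly+\mathcal N(y).
\]
\end{thm}

\section{The positive Lagrangian Grassmannian}\label{sec:linear}

\subsection{Evolving quadrics}
For a path of the form~\eqref{eq:normal}, equations~\eqref{eq:geodesic} read
\begin{equation}\label{eq:w}
\imag(\bar w_j\dot w_j)=-\epsilon_j,\qquad\real\Big(\dot w_j\prod_{l\ne j}w_l\Big)=0.
\end{equation}
Equivalently, $A=\real(w_1\cdots w_n)$ is a positive constant and
\begin{equation}\label{eq:Joyce}
\dot w_j=-\ii\,\epsilon_jA^{-1}\prod_{l\ne j}\bar w_l.
\end{equation}
If $w$ solves~\eqref{eq:w} on $[0,T]$, then $T^{-1/2}w(Tt)$ solves it on $[0,1]$. So the length of the time interval is immaterial.

Equation~\eqref{eq:Joyce} is the one by which Joyce~\cite[Section~5]{Joy} evolves quadrics, extending the examples of Lawlor~\cite{Law}. The reduction to a periodic motion below is Joyce's. So is the idea of studying its period integrals by comparing small and large oscillations, which he used to find closed special Lagrangians.

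Fix $0<p<n$, and let $\epsilon_j=1$ for $j\le p$ and $\epsilon_j=-1$ for $j>p$. For $e\in\R^n$, put
\[
W(u,\theta;e)=\sum_j\log|u-e_j|+2\log\cos\theta
\]
on the rectangle $\max_{j\le p}e_j<u<\min_{j>p}e_j$, $|\theta|<\frac\pi2$. This function is strictly concave and tends to $-\infty$ at the boundary. We consider those $e$ for which the rectangle is non-empty and $\max W>0$. Then $\{W=0\}$ is a smooth convex curve, and it is a periodic orbit of
\[
\dot u=\partial_\theta W=-2\tan\theta,\qquad\dot\theta=-\partial_uW.
\]
Along this orbit, let $\theta_j$ solve $\dot\theta_j=\partial_{e_j}W=-(u-e_j)^{-1}$, with $\sum_j\theta_j=\theta$ initially and hence at all times. The functions $w_j=|u-e_j|^{1/2}\exp(\ii\theta_j)$ satisfy
\[
\frac{\dot w_j}{w_j}=-\frac{\ii+\tan\theta}{u-e_j},\qquad w_1\cdots w_n=1+\ii\tan\theta.
\]
Thus they solve~\eqref{eq:Joyce} with $A=1$.

Let $S(e)$ be the area of $\{W\ge0\}$. It is real analytic in $e$ and invariant under translation by $\mathbf 1=(1,\dots,1)$. Along the orbit, $dt$ is arc length divided by $|\nabla W|$. Therefore the increment of $\theta_j$ over one period is
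\begin{equation}\label{eq:period}
\oint\partial_{e_j}W\,dt=\partial_{e_j}S.
\end{equation}

\begin{lemma}\label{lem:twist}
Let $n\ge3$ and write $\epsilon=(\epsilon_1,\dots,\epsilon_n)$. There are arbitrarily large $b$ such that the Hessian of $S$ at $e=-b\epsilon$ is non-degenerate on $\R^n/\R\mathbf 1$.
\end{lemma}

\begin{proof}
Let $V\subset\R^n$ consist of the vectors whose first $p$ entries and last $n-p$ entries each sum to zero. Then $\R^n/\R\mathbf 1\cong V\oplus\R\epsilon$. The function $S$ is invariant under permutations within each of the two groups of entries, so the two summands are orthogonal for the Hessian at $-b\epsilon$. For $0\ne v\in V$, the derivative $\partial_vW$ vanishes identically at $e=-b\epsilon$. Hence
\[
\partial_v^2S=\oint\partial_v^2W\,dt=-\oint\sum_j\frac{v_j^2}{(u-e_j)^2}\,dt<0.
\]

By analyticity, it remains to show that $\sigma(b)=S(-b\epsilon)$ is not an affine function. At $e=-b\epsilon$ we have
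\[
W=p\log(b+u)+(n-p)\log(b-u)+2\log\cos\theta.
\]
The maximum is attained at $u=b(2p-n)/n$, $\theta=0$, and it equals $n\log(b/b_0)$ for a constant $b_0>0$. The Hessian of $W$ there has determinant $n^3/(2b^2p(n-p))$. So $\sigma$ is defined on $(b_0,\infty)$, and approximating $\{W\ge0\}$ by an ellipse gives
\[
\lim_{b\to b_0}\frac{\sigma(b)}{b-b_0}=2\pi\sqrt{\frac{2p(n-p)}n}.
\]
As $b\to\infty$, the region $\{W\ge0\}$, written in the coordinates $(u/b,\theta)$, exhausts a rectangle of area $2\pi$. So $\sigma(b)/b\to2\pi$. The two limits differ because $2p(n-p)\ge2(n-1)>n$.
\end{proof}

\subsection{Linear geodesics with prescribed endpoints}
Given $P_0,P_1\in\LG(n)$, choose special unitary coordinates in which $P_0=e^{\ii\vartheta_0/n}\R^n$ and $P_1=\bigoplus_je^{\ii(\vartheta_0/n+\beta_j)}\R$. A solution of~\eqref{eq:Joyce} with $\arg w_j(0)=\vartheta_0/n$ ends at $P_1$ if and only if the increment of each $\arg w_j$ is congruent to $\beta_j$ modulo $\pi$.

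\begin{proof}[Proof of Theorem~\ref{thm:linear}(a)]
Choose $b$ as in Lemma~\ref{lem:twist}, so large that the lines $\theta=\vartheta_0$ and $\theta=\vartheta_1$ both meet $\{W>0\}$. They then cross the orbit transversally. For $e$ near $-b\epsilon$, we can therefore choose a segment of the orbit from the first line to the second that depends smoothly on $e$. Let $a(e)\in\R^n$ be the vector of increments of the $\theta_j$ along this segment. If we add $N$ full periods, then by~\eqref{eq:period} the vector of increments becomes
\[
N\nabla S(e)+a(e)\ \in\ \Pi=\Big\{y\in\R^n:\sum_jy_j=\vartheta_1-\vartheta_0\Big\}.
\]
Near $-b\epsilon$, the map $\nabla S$ is a local diffeomorphism from $\R^n/\R\mathbf 1$ to the linear hyperplane parallel to $\Pi$, and $\nabla S+a/N$ converges to it in $C^1$. By the inverse function theorem, for large $N$ the image of $N\nabla S+a$ contains a ball in $\Pi$ of radius proportional to $N$. Since the Maslov index is an integer, $\Pi\cap(\beta+\pi\Z^n)$ is a translate of a lattice of rank $n-1$. So it meets this ball for every large $N$, which gives a linear geodesic from $P_0$ to $P_1$. As $\partial_{e_j}S\ne0$, the increments are unbounded in $N$, and we obtain infinitely many geodesics.
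\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}(b)]
If the pair is not transverse, say $\beta_1=0$, keep $w_1$ constant and define $w_2$ by $w_1w_2=1+\ii((1-t)\tan\vartheta_0+t\tan\vartheta_1)$. This is a linear geodesic from $P_0$ to $P_1$, with Hamiltonian a multiple of $x_2^2$. By Proposition~\ref{prop:SY}(b), only transverse pairs of Maslov index $1$ remain.

For such a pair, the Hamiltonian of a linear geodesic is not definite. It is also non-degenerate, since $\epsilon_j=0$ makes $w_j$ constant. So we may take $(\epsilon_1,\epsilon_2)=(1,-1)$. With $T=1/A$, the solution of~\eqref{eq:Joyce} is
\begin{equation}\label{eq:two}
w_1(t)=w_1(0)\cos Tt-\ii\bar w_2(0)\sin Tt,\quad w_2(t)=w_2(0)\cos Tt+\ii\bar w_1(0)\sin Tt.
\end{equation}
The positive numbers $T$ and $\lambda=|w_2(0)/w_1(0)|$ can be prescribed freely, and
\[
\frac{w_1(1)}{w_1(0)}=\cos T-\ii\lambda e^{-\ii\vartheta_0}\sin T,\qquad\frac{w_2(1)}{w_2(0)}=\cos T+\ii\lambda^{-1}e^{-\ii\vartheta_0}\sin T.
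\]
Put $\kappa_j=\cos(\beta_j+\vartheta_0)/\sin\beta_j$. The arguments of these two ratios are congruent to $\beta_1,\beta_2$ modulo $\pi$ if and only if $\sin T\ne0$ and
\[
\kappa_1=-\lambda^{-1}\cot T,\qquad\kappa_2=\lambda\cot T.
\]
These equations are solvable if and only if $\kappa_1\kappa_2<0$ or $\kappa_1=\kappa_2=0$. Now $\kappa_j=0$ means $\beta_j=\frac\pi2-\vartheta_0$. Moreover, since $\beta_1+\beta_2+\vartheta_0=\vartheta_1+\pi$,
\[
\kappa_1\kappa_2=1+\frac{\cos\vartheta_0\cos(\beta_1+\beta_2+\vartheta_0)}{\sin\beta_1\sin\beta_2}=1-\frac{\cos\vartheta_0\cos\vartheta_1}{\sin\beta_1\sin\beta_2}.
\]
So the equations are solvable exactly when the pair is not exceptional.
\end{proof}

\begin{rem}\label{rem:short}
In the last case, we may order the angles so that $\kappa_2\ge0$. Thus, when a linear geodesic exists, there is one with $T\le\frac\pi2$.
\end{rem}

\subsection{The Jacobi operator}\label{ssec:Jacobi}
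Let $\ell$ be a linear geodesic in the form~\eqref{eq:normal}, with phase $\theta(t)$ and non-degenerate Hamiltonian $h$. Write
\[
M=(\R^n\setminus\{0\})\times[0,1],\qquad M_c=\{(x,t)\in M:h(x)=c\}.
\]
We call the sets $M_c$ \emph{leaves}. Their tangent spaces are spanned by $\partial_t$ and the dilation invariant vector fields $D_{jl}=\epsilon_jx_j\partial_l-\epsilon_lx_l\partial_j$. Define the \emph{Jacobi operator} by
\[
L=\partial_t^2+\sec^2\theta\sum_{j<l}|w_jw_l|^{-2}D_{jl}^2.
\]
Let $\Delta$ denote the divergence of the gradient along the leaves, for the metric induced by $\ell$. Part~(b) below is McLean's linearization~\cite{McL}.

\begin{lemma}\label{lem:Jacobi}
Let $\Omega$ be the standard form on $\C^n$.
\begin{enumerate}[(a)]
\item We have $L=|\partial_t\ell|^2\Delta$.
\item Let $V$ be a vector field along $\ell|_M$ such that $\ell^*(i_V\omega)$ agrees with $dv$ on every leaf. Then the first variation of $dh\wedge\ell^*\real\Omega$ in the direction $V$, with $h$ fixed, is $A\,Lv\,dt\wedge dx$.
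\end{enumerate}
\end{lemma}

\begin{proof}
The volume form of $\ell_t(\R^n)$ is $\vol=A\sec\theta\,dx$. By~\eqref{eq:velocity}, the vector $\partial_t\ell$ is orthogonal to $\ell_t(\ker dh)$ and has length $\sec\theta\,|\nabla h|$. Its contraction with $\Omega$ restricts to $-\ii\sec\theta\,i_{\nabla h}\vol$. Hence
\begin{equation}\label{eq:volume}
dh\wedge\ell^*\imag\Omega=A|\partial_t\ell|^2\,dt\wedge dx.
\end{equation}
Since $\imag\Omega$ is the volume form of the leaves, the Dirichlet energy of a test function $v$ on $M_c$, integrated over $c$, equals
\[
A\int\Big((\partial_tv)^2+\sec^2\theta\,|\nabla h\wedge\nabla v|^2\Big)dt\,dx.
\]
Here the gradients are taken in $\ell_t(\R^n)$, so $|\nabla h\wedge\nabla v|^2=\sum_{j<l}|w_jw_l|^{-2}(D_{jl}v)^2$. The fields $D_{jl}$ are divergence free, and (a) follows by integration by parts.

In (b), the part of $V$ normal to a leaf is $-J$ applied to the leafwise gradient of $v$. By Cartan's formula, the variation of $\real\Omega$ on the leaf is $\Delta v\cdot\imag\Omega$. Now apply~\eqref{eq:volume} and (a).
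\end{proof}

The operator $L$ acts on functions that are homogeneous polynomials of degree $k$ in $x$, and on these it is a system of ordinary differential operators in $t$.

\begin{dfn}
The geodesic $\ell$ is \emph{resonant in degree $k$} if there is a non-zero such function $v$ that satisfies $Lv=0$ and vanishes at $t=0,1$.
\end{dfn}

If $\ell$ is not resonant in degree $k$, the Fredholm alternative shows that $Lv=f$ is solvable in this class for every $f$, with $v$ vanishing at $t=0,1$.

\begin{lemma}\label{lem:generic}\mbox{}
\begin{enumerate}[(a)]
\item If $h$ is definite, then $\ell$ is not resonant in any degree.
\item Fix $P_0\in\LG(n)$. For almost every $P_1$, each linear geodesic from $P_0$ to $P_1$ has non-degenerate Hamiltonian and is not resonant in any degree.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the leaves are compact, so the maximum principle applies. For (b), let $\mathcal U$ be the open set of quadratic forms on $P_0$ that are initial velocities of linear geodesics defined on $[0,1]$. The endpoint map $\mathcal U\to\LG(n)$ is smooth and the dimensions agree, so it takes null sets to null sets. The degenerate forms are a null set.

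Let $\ell$ have non-degenerate velocity $h$, and fix $k$. The geodesic with velocity $\sigma h$ is a reparameterization of $\ell|_{[0,\sigma]}$. It is resonant in degree $k$ exactly when the map $\partial_tv(\cdot,0)\mapsto v(\cdot,\sigma)$, defined on degree $k$ solutions of $Lv=0$ with $v(\cdot,0)=0$, is singular. The determinant of this map is analytic in $\sigma$ and non-zero for small $\sigma>0$. Thus the velocities resonant in degree $k$, which form a closed subset of the non-degenerate ones, meet each ray in a countable set. By Fubini's theorem they are a null set.
\end{proof}

Suppose now that $h$ is indefinite. Then $M_0$, with the induced metric, is the Riemannian cone with radius $\varrho=|\ell|$ over the compact manifold with boundary $\Sigma=M_0\cap\{\varrho=1\}$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Sigma$.

\begin{dfn}
The \emph{indicial roots} of $\ell$ are the solutions $\gamma_j^-<0<\gamma_j^+$ of $z(z+n-2)=\lambda_j$. We write $\gamma=\gamma_1^+>0$, so that $\gamma_1^-=2-n-\gamma$.
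\end{dfn}

\section{Approximate geodesics}\label{sec:approx}

In this section and the next, $\ell$ is a linear geodesic from $T_q\Lambda_0$ to $T_q\Lambda_1$ with non-degenerate Hamiltonian $h$, and we use the notation of Section~\ref{ssec:Jacobi}. Transversality is not assumed.

\subsection{Formal solutions}
Choose a smooth path of linear symplectic maps $G_t:\R^n\times\R^n\to\C^n$ with $G_t(x,0)=\ell_t(x)$. For a smooth function $u(x,t)=O(r^3)$, put
\[
\Psi^u(x,t)=G_t(x,-\partial_xu(x,t)).
\]
The slices of $\Psi^u$ are Lagrangian, so $(\Psi^u)^*\omega=dt\wedge dH^u$ for a unique function $H^u(x,t)$ vanishing at $x=0$. Explicitly, $H^u=\partial_tu+Q_t(x,-\partial_xu)$, where $Q_t$ is a quadratic form with $Q_t(x,0)=h(x)$. Define $R(u)$ by
\begin{equation}\label{eq:residual}
dH^u\wedge(\Psi^u)^*\real\Omega=A\,R(u)\,dt\wedge dx.
\end{equation}
The left side is natural under diffeomorphisms that preserve $t$, and it vanishes for a geodesic.

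\begin{lemma}\label{lem:formal}
We have $R(u)=O(r^3)$. If $v=O(r^k)$ is smooth and $k\ge3$, then
\[
R(u+v)=R(u)+Lv+O(r^{k+1}).
\]
\end{lemma}

\begin{proof}
The function $R(u)_{(\rho)}$ is obtained by applying~\eqref{eq:residual} to $u_{(\rho)}$ and the rescaled $\Omega$. Near $r=1$, we have $u_{(\rho)}=O(\rho)$ and $v_{(\rho)}=O(\rho^{k-2})$, and the rescaled $\Omega$ is standard up to $O(\rho)$, all with derivatives. For the standard $\Omega$ we have $R(0)=0$. So it suffices to show that, for the standard $\Omega$, the linearization of $R$ at $0$ agrees with $L$ on homogeneous polynomials $v$ of degree $k$.

Let $V$ be the variation field of $\Psi^u$ in the direction $v$. Since the left side of~\eqref{eq:residual} is natural and vanishes for $\ell$, its variation is unchanged if we add to $V$ a field tangent to the slices $\ell_t(\R^n)$. On $M$, where $dh\ne0$, choose a homogeneous such field that makes the variation of the Hamiltonian zero. Then $\ell^*(i_V\omega)$ is closed and agrees with $dv$ on each slice. The difference is $a\,dt$, where $a$ is independent of $x$ and homogeneous of degree $k$. So $a=0$, and Lemma~\ref{lem:Jacobi}(b) applies.
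\end{proof}

\begin{prop}\label{prop:approx}
Let $3\le k\le\infty$, and suppose $\ell$ is not resonant in any degree $j$ with $3\le j<k$. Then there is a smooth map $\Phi(x,t)=\ell_t(x)+O(r^2)$, defined for small $r$, that takes $\{t=i\}$ into $\Lambda_i$ for $i=0,1$ and satisfies
\[
\Phi^*\omega=dt\wedge dh,\qquad i_{\partial_t}\Phi^*\real\Omega=O(r^{k-1}).
\]
\end{prop}

\begin{proof}
Near $0$, the Lagrangian $G_i^{-1}\Lambda_i$ is the graph of $-\partial_xf_i$ for a function $f_i=O(r^3)$. Start with $u=(1-t)f_0+tf_1$. By Lemma~\ref{lem:formal} and non-resonance, we can successively add polynomials of degrees $3\le j<k$, vanishing at $t=0,1$, to achieve $R(u)=O(r^k)$. If $k=\infty$, we sum these polynomials by Borel's lemma, using cut-offs in $x$.

The kernel of $(\Psi^u)^*\real\Omega$ is spanned by a smooth vector field of the form $\partial_t+\sum_jO(r^2)\partial_j$. Reparameterize $\Psi^u$ by its flow. The pull-back of $\real\Omega$ becomes a positive multiple of $dx$, so by~\eqref{eq:residual} the new Hamiltonian $H$ satisfies $\partial_tH=O(r^k)$.

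By the Morse lemma with parameters, a function $h+O(r^j)$ with $j\ge3$ is carried to $h$ by a family of diffeomorphisms $x\mapsto x+O(r^{j-1})$. Apply this first to $H(\cdot,0)$, by a diffeomorphism independent of $t$. We then have $H=h+O(r^k)$. A second application, with $j=k$, gives $\Phi$.
\end{proof}

\subsection{Weinstein neighborhoods of the leaves}
The restrictions of $\Phi$ to the leaves are Lagrangian cylinders, and we deform them all by means of one function $v$ on $M$. Let $Dv$ be the list of the derivatives $\partial_tv$ and $D_{jl}v$. Let $D^jv$ be the list of $j$-fold derivatives along these fields, and put $\DD v=(Dv,D^2v)$. Write $\hat x=(\epsilon_1x_1,\dots,\epsilon_nx_n)$, so that $dh(\hat x)=r^2$.

\begin{lemma}\label{lem:Weinstein}
Let $\Phi$ be as in Proposition~\ref{prop:approx}. There is $\varepsilon>0$ such that every $C^2$ function $v$ on $M\cap\{r<\varepsilon\}$ with $|\DD v|<\varepsilon r^2$ determines a map $\Phi^v$ to $X$ and a function $\tau^v$ with the following properties.
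\begin{enumerate}[(a)]
\item We have $(\Phi^v)^*\omega=d\tau^v\wedge dh$. For $v=0$, we have $\Phi^v=\Phi$ and $\tau^v=t$.
\item If $v$ vanishes on $\{t=i\}$, where $i\in\{0,1\}$, then $\Phi^v\in\Lambda_i$ and $\tau^v=i$ there.
\item Both $r^{-1}\Phi^v$ and $\tau^v+r^{-2}dv(\hat x)$ are functions of $(r,x/r,t,r^{-2}Dv)$ that are smooth up to $r=0$.
\item Define $F(v)$ by $dh\wedge(\Phi^v)^*\real\Omega=A\,F(v)\,dt\wedge dx$. Then $F(0)$ is smooth across $x=0$ and is $O(r^k)$, and
\[
F(v)=F(0)+Lv+a(r,x/r,t,r^{-2}\DD v)\cdot\DD v.
\]
Here $a$ is smooth up to $r=0$ and vanishes when its first and last arguments both vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth family of symplectic charts $\phi_t$, defined near $0\in\R^n\times\R^n$, with $\phi_t(x,0)=\Phi(x,t)$. For instance, compose $G_t$ with the shear $(x,y)\mapsto(x,y-\partial_xu)$ and with the cotangent lift of the reparameterization made above. Let $\pi:N\to M$ be the vector bundle whose fibers are the Lagrangian subspaces
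\[
N_{(x,t)}=\{(\sigma\hat x,y):\sigma\in\R,\ y\cdot\hat x=0\}.
\]
For small $x$ and $\zeta\in N_{(x,t)}$, put $\Theta(x,t,\zeta)=\phi_t((x,0)+\zeta)$. The homotopy formula for the radial contraction of the fibers gives
\[
\Theta^*\omega=\pi^*(dt\wedge dh)+d\lambda.
\]
Since $\Theta^*\omega$ vanishes on the fibers, $\lambda$ annihilates vertical vectors. So we may regard $\lambda_\zeta$ as a covector on $M$. It vanishes for $\zeta=0$, and its derivative there is $\zeta\mapsto\omega(d\phi_t(\zeta),d\Phi(\cdot))$. For $\zeta=(\sigma\hat x,y)$, this covector takes the value $-y\cdot\xi$ on $\xi\in\ker dh\subset\R^n$. If $y=0$, it takes the value $-\sigma r^2$ on $\partial_t$. Hence $\zeta\mapsto\lambda_\zeta|_{TM_c}$ is a local diffeomorphism at $0$.

Let $\zeta(x,t)$ be the small solution of $\lambda_\zeta|_{TM_c}=dv|_{TM_c}$. Then
\[
\lambda_\zeta=dv+f\,dh,\qquad f=r^{-2}\big(\lambda_\zeta(\hat x)-dv(\hat x)\big).
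\]
Setting $\Phi^v=\Theta(\cdot,\zeta)$ and $\tau^v=t+f$ gives (a).

The set $\{t=i,\ y=0\}\subset N$ is preserved by the contraction and is mapped by $\Theta$ into $\Lambda_i$. So $\lambda$ pulls back to zero on it. Over $\{t=i\}$, our local diffeomorphism therefore maps the line $y=0$ onto the line conormal to $\partial M_c$. If $v$ vanishes on $\{t=i\}$, it follows that $\zeta$ has $y=0$ there. Thus $\Phi^v\in\Lambda_i$. Also $f\,dh=\lambda_\zeta-dv$ pulls back to zero on $\{t=i\}$, so $f=0$. This proves (b).

The construction commutes with rescaling, and the charts $\rho^{-1}\phi_t(\rho\,\cdot)$ extend smoothly to $\rho=0$. Applying the inverse function theorem over the compact set $\{r=1\}$, with $\rho$ as a parameter, gives the uniform $\varepsilon$ and part (c).

Finally, $F(v)$ involves only leafwise derivatives of $\Phi^v$. So $r^{-2}F(v)$ is a smooth function of $(r,x/r,t,r^{-2}\DD v)$. At $r=0$, its linearization at $v=0$ is $r^{-2}Lv$ by Lemma~\ref{lem:Jacobi}(b). Taylor's formula and Proposition~\ref{prop:approx} now give (d).
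\end{proof}

The equation $F(v)=0$ says that $\Phi^v$ is imaginary special on every leaf. It is an elliptic equation on each leaf separately.

\section{Special Lagrangian cylinders near a cone}\label{sec:cylinders}

\subsection{Linear estimates}
Give the leaves the metric induced by $dt^2+r^{-2}\sum_jdx_j^2$. For a function on a leaf, let $\|f\|_{j,\mu}$ be the supremum, over all points of the leaf, of $r^{-\mu}$ times the $C^{j+1/2}$ norm of $f$ on the unit ball about the point. Dilations act cocompactly on $M$ and preserve this metric, the foliation and $L$. So the interior and boundary Schauder estimates~\cite{ADN,GT} hold on unit balls with uniform constants.

We say that $L$ is \emph{invertible with weight $\mu$} on a leaf if it is an isomorphism from the functions with $\|v\|_{2,\mu}<\infty$ that vanish at $t=0,1$ to the functions with $\|f\|_{0,\mu}<\infty$. The next lemma is of a standard type~\cite{LM}. We include a proof because the leaves have boundary.

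\begin{lemma}\label{lem:linear}\mbox{}
\begin{enumerate}[(a)]
\item If $h$ is indefinite and $\mu$ is not an indicial root, then $L$ is invertible with weight $\mu$ on $M_0$.
\item Suppose $h$ is indefinite and $2-n-\gamma<\nu<0$, or $h$ is definite and $\nu=0$. Then $L$ is invertible with weight $\nu$ on $M_c$ for $c\ne0$, and the inverse is bounded independently of $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem:Jacobi}(a), the operator $L$ is a positive dilation invariant multiple of $\varrho^2\Delta$. Put $\sigma=\log\varrho$. After conjugation by $\varrho^\mu$, the operator $\varrho^2\Delta$ acts on the coefficient of the $j$th eigenfunction of $\Sigma$ by
\[
(\partial_\sigma+\mu-\gamma_j^+)(\partial_\sigma+\mu-\gamma_j^-).
\]
This has no bounded kernel. Each factor has a fundamental solution bounded by $e^{-\varepsilon|\sigma|}$, where $\varepsilon$ is the distance from $\mu$ to the indicial roots. So each right side in $L^\infty(\R;L^2(\Sigma))$ has a unique solution in the same space, with a uniform bound. The local elliptic estimates complete the proof.

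(b) By dilation, we may assume $c=\pm1$. If $h$ is definite, the leaf is compact and the claim is classical. Suppose $h$ is indefinite. Since $\nu(\nu+n-2)<\lambda_1$, the solution of
\[
\big(\Delta_\Sigma+\nu(\nu+n-2)\big)\varphi=-1,\qquad\varphi|_{\partial\Sigma}=1,
\]
is positive. Extend $\varrho^\nu\varphi$ to a function $\psi$ near $M_0$ that is homogeneous of degree $\nu$. On a dilation invariant neighborhood of $M_0$, the function $\psi$ is comparable to $r^\nu$ and $L\psi\le-r^\nu/C$. This neighborhood contains $M_c\cap\{r\ge r_0\}$ for some $r_0$.

Let $\|f\|_{0,\nu}\le1$, and solve $Lv=f$ on $M_c\cap\{r<r_1\}$ with zero boundary values. As $L(t(1-t))=-2$, the maximum principle gives $|v|\le C$. Comparison with a multiple of $\psi$ on $\{r_0\le r\le r_1\}$ then gives $|v|\le Cr^\nu$, with $C$ independent of $r_1$. Letting $r_1\to\infty$ and applying the Schauder estimates, we obtain a solution with $\|v\|_{2,\nu}\le C$. It is unique by the maximum principle, because $\nu<0$.
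\end{proof}

\subsection{The non-linear equation}
Let $\mathcal A=M\cap\{1\le r\le4\}$. In the next proposition, the norm on $\mathcal A$ includes derivatives transverse to the leaves.

\begin{prop}\label{prop:solve}
Let $F$ and $k$ be as in Lemma~\ref{lem:Weinstein}.
\begin{enumerate}[(a)]
\item Suppose $h$ is indefinite and $k<\infty$. Let $2<\mu\le k$ be such that $\mu+2\Z$ contains no indicial root. Let $K\notin\Z$ satisfy
\[
\mu<2K<\mu+n-2+\gamma.
\]
Then $F(v)=0$ has a solution, defined for small $r>0$, that vanishes at $t=0,1$, is smooth off $M_0$, and satisfies
\begin{equation}\label{eq:estimate}
\|D^jv_{(\rho)}\|_{C^K(\mathcal A)}\le C_j\,\rho^{\mu-2}
\end{equation}
for all $j\ge0$ and all small $\rho$.
\item If $h$ is definite and $k=\infty$, there is one such solution that satisfies~\eqref{eq:estimate} for all $\mu$ and $K$.
\end{enumerate}
\end{prop}

\begin{proof}
We first prove (a). Let $\chi(r)$ be a cut-off function equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. For small $\delta>0$, define an operator on all of $M$ by
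\[
\widetilde F(v)=\chi F(0)_{(\delta)}+Lv+\mathcal N(v),\qquad\mathcal N(v)=\chi\,a(\delta r,x/r,t,r^{-2}\DD v)\cdot\DD v.
\]
On $\{r\le1\}$ we have $\widetilde F(v_{(\delta)})=F(v)_{(\delta)}$, so it suffices to solve $\widetilde F(v)=0$. Since $\mu>2$ and $\mathcal N$ is supported in $\{r\le2\}$, on every leaf and for any fixed weight $\nu$ we have
\begin{equation}\label{eq:Lipschitz}
\|\mathcal N(v)-\mathcal N(v')\|_{0,\nu}\le C'\delta\,\|v-v'\|_{2,\nu}\quad\text{if}\quad\|v\|_{2,\mu},\|v'\|_{2,\mu}\le C\delta.
\end{equation}
The constant $C'$ does not depend on the leaf or on $\delta$. In particular, for small $\delta$, the linearization $\widetilde F'(v)$ at such a $v$ inherits the conclusions of Lemma~\ref{lem:linear}. Only finitely many weights occur below, so one $\delta$ serves for all of them.

Let $\mathcal S^\mu$ be the space of smooth functions $f$ on $M$ for which all the seminorms $\sup r^{|\beta|-\mu}|\partial_t^i\partial_x^\beta f|$ are finite. Each of these seminorms of $\widetilde F(0)$ is $O(\delta)$. All unknown functions below vanish at $t=0,1$.

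\medskip
\noindent\emph{Step 1: the cone.} By Lemma~\ref{lem:linear}(a), estimate~\eqref{eq:Lipschitz} and the contraction principle, there is a function $v_0$ on $M_0$ with $\widetilde F(v_0)=0$ and $\|v_0\|_{2,\mu}=O(\delta)$. Near a point with $r=\rho\le2$, the rescaling $(v_0)_{(\rho)}$ is small in $C^{2+1/2}$ and solves an elliptic equation with uniformly smooth coefficients. By elliptic regularity~\cite{ADN,GT}, all leafwise derivatives of $r^{-2}\DD v_0$ are bounded on $\{r\le2\}$, uniformly in $\delta$. We may thus read $\widetilde F(v_0)=0$ as a linear equation for $v_0$, with uniformly smooth coefficients and right side $-\widetilde F(0)$. The Schauder estimates give $\|v_0\|_{j,\mu}=O(\delta)$ for every $j$.

\medskip
\noindent\emph{Step 2: expansion transverse to the cone.} Choose a smooth retraction of $\{|h|<r^2/4\}$ onto $M_0$ that preserves $t$ and commutes with dilations. Extend functions from $M_0$ to $M$ by composing with the retraction and multiplying by a cut-off function of $h/r^2$. We construct $v_1,v_2,\dots$ on $M_0$ such that, for each $j\ge1$,
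\[
\bar v_j=\sum_{i<j}h^iv_i\in\mathcal S^\mu,\qquad\widetilde F(\bar v_j)=h^jf_j,\qquad f_j\in\mathcal S^{\mu-2j},
\]
with all seminorms $O(\delta)$. An element of $\mathcal S^\mu$ that vanishes to order $j$ on $M_0$ is $h^j$ times an element of $\mathcal S^{\mu-2j}$, by Taylor's formula on rescaled annuli. So Step~1 gives the case $j=1$.

Leafwise derivatives commute with multiplication by $h$. Hence, near each point of $M_0$,
\[
\widetilde F(\bar v_j+h^jv_j)=h^j\big(f_j+\widetilde F'(v_0)v_j\big)+O(h^{j+1}).
\]
Since $\mu-2j$ is not an indicial root, we can solve $\widetilde F'(v_0)v_j=-f_j$ on $M_0$ with weight $\mu-2j$. By the Schauder estimates, the extension of $v_j$ is $O(\delta)$ in $\mathcal S^{\mu-2j}$. This completes the induction. Put $\bar v=\bar v_j$ for $j=\lceil K\rceil$.

\medskip
\noindent\emph{Step 3: the other leaves.} Put $\nu=\mu-2K$, which lies in $(2-n-\gamma,0)$. Let $E=\sum_jx_j\partial_j$ be the Euler field. It commutes with $D$ and $L$, and $Eh=2h$. Since $|h|\le r^2$, Step~2 gives
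\begin{equation}\label{eq:error}
\|E^i\widetilde F(\bar v)\|_{j,\nu}\le C_{ij}\,\delta\,|c|^K\qquad\text{on }M_c.
\end{equation}
For the same reason, $\|w\|_{2,\nu}\le C\delta|c|^K$ implies $\|w\|_{2,\mu}\le C\delta$ on $M_c$. So Lemma~\ref{lem:linear}(b), estimate~\eqref{eq:Lipschitz} and the contraction principle give, on each leaf with $c\ne0$, a unique $w$ such that
\[
\widetilde F(\bar v+w)=0,\qquad\|w\|_{2,\nu}\le C\delta|c|^K.
\]
Identify $M_c$ with $M_{\pm1}$ by a dilation. The equation then depends smoothly on $c\neq0$, and its linearization is invertible. By the implicit function theorem and elliptic regularity, $w$ is smooth on $M\setminus M_0$. We claim that
\begin{equation}\label{eq:conormal}
\|E^iw\|_{j,\nu}\le C_{ij}|c|^K\qquad\text{on }M_c
\end{equation}
for all $i,j$. Indeed, the equation has the form
\[
Lw+b(x,t,r^{-2}\DD w)\cdot\DD w=-\widetilde F(\bar v).
\]
Here $b$ is supported in $\{r\le2\}$ and is bounded together with all its derivatives along $E$, along $D$ and in its last argument. The case $i=0$ follows as in Step~1. Applying $E^i$ to the equation expresses $\widetilde F'(\bar v+w)E^iw$ as $-E^i\widetilde F(\bar v)$ plus a sum of products. Each product has a factor $\DD E^{i'}w$ with $i'<i$. Its other factors are a derivative of $b$ and possibly some terms $r^{-2}\DD E^{i''}w$ with $i''<i$. By induction, these other factors are bounded on $\{r\le2\}$ with all their leafwise derivatives. Now~\eqref{eq:error} and the uniform invertibility of $\widetilde F'(\bar v+w)$ give~\eqref{eq:conormal}.

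\medskip
\noindent\emph{Step 4: regularity across the cone.} Set $w=0$ on $M_0$ and $v=\bar v+w$, so that $\widetilde F(v)=0$ on every leaf. Since $\bar v\in\mathcal S^\mu$, it remains to prove~\eqref{eq:estimate} for $w$. By~\eqref{eq:conormal}, we have $|E^iD^jw_{(\rho)}|\le C_{ij}\rho^{\mu-2}|h|^K$ on $\mathcal A$. The identity
\[
2h\,\partial_j=\epsilon_jx_jE+\sum_lx_lD_{lj}
\]
shows that every partial derivative of order $i$ of $D^jw_{(\rho)}$ is bounded by a constant times $\rho^{\mu-2}|h|^{K-i}$ on $\mathcal A\setminus M_0$. On $\mathcal A$, the function $|h|$ is comparable to the distance from the hypersurface $M_0$. So the derivatives of order less than $K$ extend continuously by zero. To bound the H\"older quotient of those of order $\lfloor K\rfloor$, use the mean value theorem when the distance between the two points is less than half their distance from $M_0$, and the triangle inequality otherwise. This proves (a).

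\medskip
For (b), the leaf $M_0$ is empty and $|h|=r^2/2$. Carry out Step~3 with $\bar v=0$, $\mu=3$, $K=\frac32$ and $\nu=0$. By~\eqref{eq:Lipschitz}, the solution satisfies $\|w\|_{2,0}\le C\|\widetilde F(0)\|_{0,0}$ on each leaf. Since $F(0)$ vanishes to infinite order, \eqref{eq:error} holds with $\nu=0$ for every $K$. Hence so does~\eqref{eq:conormal}, for the same $w$. This gives~\eqref{eq:estimate} for all $\mu$ and $K$.
\end{proof}

\section{Local geodesics}\label{sec:local}

\subsection{Integrating a linear geodesic}
We now invert the cylindrical transform, following the idea of~\cite{SY1} and keeping track of regularity. For $k=3$, the non-resonance hypothesis below is vacuous.

\begin{thm}\label{thm:integration}
Let $\ell$ be a linear geodesic from $T_q\Lambda_0$ to $T_q\Lambda_1$ with non-degenerate Hamiltonian $h$.
\begin{enumerate}[(a)]
\item Suppose $h$ is indefinite. Let $k\ge3$ be an integer such that $\ell$ is not resonant in any degree $j$ with $3\le j<k$, and let
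\[
1<s<\min\Big(k-1,\ \frac{k+n-4+\gamma}2\Big).
\]
Then there is a $C^s$ local geodesic from $\Lambda_0$ to $\Lambda_1$ at $q$ with linear part $\ell$ and Hamiltonian $h$. It is smooth where $h\ne0$, and its restriction to $M_0$ is smooth.
\item If $h$ is definite, there is a $C^\infty$ local geodesic from $\Lambda_0$ to $\Lambda_1$ at $q$ with linear part $\ell$ and Hamiltonian $h$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (a), increase $s$ if necessary so that $K=s+1$ is not an integer and $2K>k$. Choose $\mu<k$ close enough to $k$ that $K<\mu$ and $2K<\mu+n-2+\gamma$, and such that $\mu+2\Z$ contains no indicial root. In case (b), Lemma~\ref{lem:generic}(a) allows $k=\infty$, and we let $s>1$ and $\mu>K=s+1$ be arbitrary. Let $\Phi$ and $v$ be given by Propositions~\ref{prop:approx} and~\ref{prop:solve}. As $K>2$ and $\mu>2$, Lemma~\ref{lem:Weinstein} applies to $v$ for small $r$. Write $\tau=\tau^v$.

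By~\eqref{eq:estimate} and Lemma~\ref{lem:Weinstein}(c), the differences
\[
\Phi^v_{(\rho)}-\Phi_{(\rho)},\qquad\tau(\rho x,t)-t,
\]
and their first leafwise derivatives are $O(\rho^{\mu-2})$ in $C^s(\mathcal A)$. In particular, for small $r$, the map $\Phi^v$ immerses the leaves and $\partial_t\tau>0$. Let
\[
Y=\frac{\nabla\tau}{|\nabla\tau|^2},
\]
where the gradient is taken along the leaves for the metric $(\Phi^v)^*g$. This field involves only first leafwise derivatives of $\Phi^v$ and $\tau$.

Consider the analogous field formed from $\Phi$ and $t$. By Proposition~\ref{prop:approx}, the map $\Phi$ satisfies~\eqref{eq:velocity} up to a smooth error $O(r^{k-1})$, and the right side of~\eqref{eq:velocity} is orthogonal to $d\Phi_t(\ker dh)$. So, after rescaling to $\mathcal A$, that field differs from $\partial_t$ by $O(\rho^{k-2})$ with all derivatives. It follows that the rescaling of $Y$ differs from $\partial_t$ by $O(\rho^{\mu-2})$ in $C^s(\mathcal A)$.

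Let $\Gamma(x,t)$ be the image of $(x,0)$ under the time $t$ flow of $Y$. Since $Y\tau=1$ and $\tau$ takes the values $0$ and $1$ on the two boundary components, $\Gamma$ is defined for $t\in[0,1]$ and small $x\ne0$. It maps $\{t=1\}$ to $\{t=1\}$, and
\[
\tau\circ\Gamma=t,\qquad h\circ\Gamma=h.
\]
Put $\Psi=\Phi^v\circ\Gamma$. As $s>1$, the usual estimates for flows show that the rescaling of $\Gamma$ differs from the identity by $O(\rho^{\mu-2})$ in $C^s$ on $\{2\le r\le3\}$. The maps $\Phi_{(\rho)}$ are uniformly smooth, so
\[
\|\Psi_{(\rho)}-\Phi_{(\rho)}\|_{C^s(\{2\le r\le3\})}=O(\rho^{\mu-2}).
\]
Where $r$ is comparable to $\rho$, the derivatives of $\Psi-\Phi$ of order $j\le s$ are thus $O(\rho^{\mu-1-j})$, and the $C^s$ seminorm is $O(\rho^{\mu-1-s})$. Since $1<s<\mu-1$, the map $\Psi$ extends to a $C^s$ map with $\Psi_t(0)=q$ and $(d\Psi_t)_0=\ell_t$. On a small ball, each $\Psi_t$ is therefore an embedding with $\Psi_t^*\real\Omega>0$. Lemma~\ref{lem:Weinstein}(a) and (b) give $\Psi^*\omega=dt\wedge dh$ and $\Psi_i(B)\subset\Lambda_i$.

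It remains to check the second equation in~\eqref{eq:geodesic}, and by continuity we may assume $x\ne0$. The part of $\partial_t\Psi$ normal to $U_t$ is $-J\nabla h$. By the definition of $Y$, the vector $\partial_t\Psi$ is orthogonal to $d\Psi_t(\ker dh)$, so its tangential part is a multiple of $\nabla h$. Hence the restriction of $i_{\partial_t\Psi}\real\Omega$ to $U_t$ is a multiple of $i_{\nabla h}\vol$. This restriction vanishes on $\ker dh$ because $F(v)=0$, whereas $i_{\nabla h}\vol$ does not. So the multiple is zero.

Both $\Phi^v$ and $Y$ are smooth off $M_0$ and, by~\eqref{eq:estimate}, smooth along $M_0$. The same is therefore true of $\Psi$. In case (b), the map $\Psi$ does not depend on $s$, so it is $C^\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:linear}(a) gives a linear geodesic from $T_q\Lambda_0$ to $T_q\Lambda_1$ with the required Hamiltonian. Theorem~\ref{thm:integration}(a) with $k=3$ gives a $C^{1,\alpha}$ local geodesic whenever
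\[
0<\alpha<\min\Big(1,\ \frac{n-3+\gamma}2\Big).
\]
As $\gamma>0$, part (a) follows. The geodesic is smooth on every leaf, so part (b) follows from the discussion after~\eqref{eq:velocity}.
\end{proof}

\subsection{Dimension two}
On $\C^2$, with coordinates $z_j=x_j+\ii y_j$, we have
\begin{equation}\label{eq:rotation}
\real\Omega+\ii\omega=d\zeta_1\wedge d\zeta_2,\qquad\zeta_1=x_1-\ii y_2,\quad\zeta_2=x_2+\ii y_1.
\end{equation}
On a Calabi-Yau surface, divide $\Omega$ by a positive function so that it is standard in a unitary frame at each point, and let $\eta$ be the real part of the result. By~\eqref{eq:rotation}, there is a smooth almost complex structure $I$ for which $\eta+\ii\omega$ has type $(2,0)$. That is,
\begin{equation}\label{eq:I}
\omega(I\cdot,\cdot)=\eta,\qquad\eta(I\cdot,\cdot)=-\omega.
\end{equation}

\begin{prop}\label{prop:tangent}
If $n=2$ and $q$ is not a transverse intersection point, then for every finite $k$ there is a $C^k$ local geodesic from $\Lambda_0$ to $\Lambda_1$ at $q$.
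\end{prop}

\begin{proof}
Choose a basis $f_1,f_2$ of $T_q\Lambda_0$ with $f_1\in T_q\Lambda_1$ and $\eta(f_1,f_2)=1$. It identifies $(T_qX,I)$ with $\C^2$, and $\eta+\ii\omega$ with the determinant. Then $T_q\Lambda_1$ is spanned by $f_1$ and $f_2+\ii\kappa f_1$ for some $\kappa\in\R$. Choose a smooth family of charts $\phi_t:(\C^2,0)\to(X,q)$ such that $\phi_i(\R^2)\subset\Lambda_i$ near $0$ for $i=0,1$, and
\[
(d\phi_t)_0(y_1,y_2)=(y_1+\ii\kappa ty_2,\,y_2).
\]

Let $\mathcal H=L^2([0,1],\C^2)$, regarded as a real Hilbert space, and let $\mathcal D$ consist of the $H^1$ paths with endpoints in $\R^2$. For a strip $U(\sigma,t)=\phi_t(y(\sigma,t))$, the equation $\partial_\sigma U=-I\partial_tU$ reads
\[
\partial_\sigma y=\mathcal Ly+\mathcal N(y),\qquad\mathcal Ly=-\ii\partial_ty+\kappa(y_2,0).
\]
Here $\mathcal N(y)$ is affine in $\partial_ty$ with coefficients smooth in $(y,t)$. So $\mathcal N$ is a smooth map from a neighborhood of $0\in\mathcal D$ to $\mathcal H$, and it vanishes to second order at $0$. The operator $-\ii\partial_t$ is self-adjoint on $\mathcal D$, with spectrum $\pi\Z$ and kernel the constant paths $\R^2$. The second term of $\mathcal L$ is bounded, nilpotent, and commutes with the first. Hence Theorem~\ref{thm:Mielke} applies with $\mathcal E=\R^2$. Put $\Phi(x,t)=\phi_t(y(x)(t))$. Then
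\begin{equation}\label{eq:strips}
\partial_t\Phi=I\,d\Phi_t(\xi),\qquad\Phi_t(0)=q,\qquad\xi(0)=0,\qquad\Phi_i(B)\subset\Lambda_i.
\end{equation}
Since $H^1\subset C^0$, and~\eqref{eq:strips} converts derivatives in $t$ into derivatives in $x$, we may take $\Phi$ and $\xi$ to have any prescribed finite number of continuous derivatives.

Write $\Phi_t^*\eta=a\,dx$ and $\Phi_t^*\omega=b\,dx$. We have $a(0,t)=1$, so we may assume $a>0$. By~\eqref{eq:I} and~\eqref{eq:strips},
\[
\Phi^*\omega=b\,dx+a\,dt\wedge i_\xi dx,\qquad\Phi^*\eta=a\,dx-b\,dt\wedge i_\xi dx.
\]
As $\omega$ is closed, $\partial_tb\,dx=d_x(a\,i_\xi dx)$. Also $b=0$ at $t=0,1$. So the form $\big(\int_0^1a\,dt\big)i_\xi dx$ on $B$ is closed, and it equals $dh$ for a function with $h(0)=0$. Define
\[
\tau(x,t)=\int_0^ta(x,t')\,dt'\Big/\int_0^1a(x,t')\,dt'.
\]
Then $a\,i_\xi dx=\partial_t\tau\,dh$ and $b\,dx=d_x\tau\wedge dh$. That is, $\Phi^*\omega=d\tau\wedge dh$.

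The field $Y=\partial_t+(b/a)\xi$ spans the kernel of $\Phi^*\eta$ and satisfies $Yh=0$. Along $x=0$ we have $Y=\partial_t$ and $\tau=t$. Let $\Gamma(x,t)$ be the image of $(x,0)$ under the time $t$ flow of $Y/(Y\tau)$. Then $\tau\circ\Gamma=t$ and $h\circ\Gamma=h$. Thus $\Psi=\Phi\circ\Gamma$ satisfies~\eqref{eq:geodesic}, and it is a local geodesic on a smaller ball. Only a fixed number of derivatives have been lost, so $\Psi$ can be made $C^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
For an exceptional pair there is no local geodesic, by Lemma~\ref{lem:blowup} and Theorem~\ref{thm:linear}(b). Proposition~\ref{prop:tangent} treats non-transverse points. Proposition~\ref{prop:SY}(b) and Theorem~\ref{thm:integration}(b) treat transverse points of Maslov index $0$ or $2$.

In the remaining case, Remark~\ref{rem:short} gives a linear geodesic~\eqref{eq:two} with $T\le\frac\pi2$. When $x_1^2=x_2^2$, the coefficients of $\cos Tt$ and $\sin Tt$ in $\ell_t(x)$ are orthogonal vectors of equal length. So $M_0$ consists of four planar sectors of angle $T$, and $\gamma=\pi/T\ge2$. Moreover,
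\[
L=\partial_t^2+T^2(x_1\partial_2+x_2\partial_1)^2,
\]
and $x_1\partial_2+x_2\partial_1$ has eigenvalues $\pm1,\pm3$ on cubic forms. If $T\le\frac\pi3$, then $\gamma\ge3$, and we apply Theorem~\ref{thm:integration}(a) with $k=3$. If $\frac\pi3<T\le\frac\pi2$, then neither $T$ nor $3T$ lies in $\pi\Z$. So $\ell$ is not resonant in degree $3$, and we apply the theorem with $k=4$. In both cases every $s<2$ is allowed.
\end{proof}

\subsection{Regularity}
\begin{proof}[Proof of Theorem~\ref{thm:regularity}]
Part (a) follows from Proposition~\ref{prop:SY}(b) and Theorem~\ref{thm:integration}(b). Part (b) follows from Theorem~\ref{thm:linear}, Lemma~\ref{lem:generic}(b) and Theorem~\ref{thm:integration}, since the bound on $s$ tends to infinity with $k$. We turn to the two examples of part (c).

\medskip
\noindent\emph{The example in $\C^2$.} In the coordinates $(\zeta_1,\zeta_2)$ of~\eqref{eq:rotation}, let
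\[
\Lambda_0=\R^2,\qquad\Lambda_1=\big\{\big(e^{\ii\pi/3}a,\ e^{-\ii\pi/3}(b+\ii a^2)\big):a,b\in\R\big\}.
\]
The form $d\zeta_1\wedge d\zeta_2$ restricts to $da\wedge db$ on $\Lambda_1$, so $\Lambda_1$ is a positive Lagrangian. Its tangent plane at $0$ is $(y_1,y_2)=-\sqrt3\,(x_2,x_1)$. Thus the angles are $\frac\pi3$ and $\frac{2\pi}3$, and both phases are $0$. The pair is transverse of Maslov index $1$ and is not exceptional.

Suppose $\Psi$ is a $C^{1,1}$ local geodesic at $0$, and let $\ell$ and $h_2$ be as in Lemma~\ref{lem:blowup}. Then $\ell$ has the form~\eqref{eq:two}. Each of the two null lines of $h_2$ sweeps out part of a plane on which $d\zeta_1\wedge d\zeta_2$ vanishes. This gives two distinct $I$-complex lines, each meeting both $\R^2$ and $T_0\Lambda_1$ non-trivially. The only such lines are the coordinate axes. So there is a null vector $e\neq 0$ with $\zeta_2(\ell_t(e))=0$ for all $t$.

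Since $dh=dh_2+O(r^2)$, the implicit function theorem gives a $C^1$ curve $x(\sigma)=\sigma e+O(\sigma^2)$ in $h^{-1}(0)$, defined for $0<\sigma\le\sigma_0$. By~\eqref{eq:geodesic}, the map $U(\sigma,t)=\Psi(x(\sigma),t)$ pulls $d\zeta_1\wedge d\zeta_2$ back to zero. Using~\eqref{eq:velocity} for the last inequality, we have
\[
|\zeta_1\circ U|\ge\sigma/C,\qquad|\zeta_2\circ U|\le C\sigma^2,\qquad|\partial_tU|\le C\sigma.
\]
The $1$-form $\lambda=\imag(\zeta_2\zeta_1^{-3}d\zeta_1)$ therefore satisfies $U^*d\lambda=0$, and its integrals over the arcs $U(\sigma,\cdot)$ are bounded. It vanishes on $\Lambda_0$ and equals $-da/a$ on $\Lambda_1$. Stokes' theorem on $[\sigma,\sigma_0]\times[0,1]$ now shows that $\log|a|$ is bounded along $U(\cdot,1)$. This is impossible, because $U(\sigma,1)\to0$ as $\sigma\to0$.

\medskip
\noindent\emph{The example in $\C^3$.} Let $P_0=\R^3$ and $P_1=e^{\ii\beta_1}\R\oplus e^{\ii\beta_2}\R\oplus\R$, with distinct $\beta_1,\beta_2\in(\frac\pi4,\frac\pi2)$. The three angles are distinct. So, by Proposition~\ref{prop:SY}(a), a linear geodesic from $P_0$ to $P_1$ is diagonal, with initial velocity $\sum_ja_jx_j^2$. Clearly $a_1,a_2\ne0$. Also $a_3\ne0$, since otherwise the first two coordinates would connect an exceptional pair.

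Let $\Theta_j(a)$ be the increment of $\arg w_j$ along the geodesic with this velocity. Where $a_3\ne0$, the radial derivative of $\Theta_3$ is non-zero by~\eqref{eq:w}. So the condition $\Theta_3\in\pi\Z$ defines a smooth surface there. By Sard's theorem, we can choose $(\beta_1,\beta_2)$ to be a regular value of $(\Theta_1,\Theta_2)$ modulo $\pi$ on this surface. Then there are only countably many linear geodesics $\ell$ from $P_0$ to $P_1$.

For each of them, $\imag z_3\circ\ell$ is harmonic on the leaves, which are minimal. It vanishes at $t=0,1$, but not identically. Its product with $h$ shows that $\ell$ is resonant in degree $3$. Consequently, the values at $t=1$ of the cubic solutions of $Lv=0$ with $v(\cdot,0)=0$ form a proper subspace of the cubic forms. Using $\ell_1$, regard it as a space of cubic forms on $P_1$. Choose a cubic form $f$ on $P_1$ outside these countably many subspaces. Let $\Lambda_0=P_0$, and let $\Lambda_1$ be the graph of $df$ over a small ball in $P_1$.

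Suppose there is a smooth local geodesic, and let $\ell$ be its linear part. Near $0$, the geodesic is a reparameterization of $\Psi^u$ for a smooth $u=O(r^3)$ with $R(u)=0$. Since $\Omega$ is standard, $R(0)=0$. By Lemma~\ref{lem:formal}, the cubic part $u_3$ of $u$ solves $Lu_3=0$. But $u_3(\cdot,0)=0$ and $u_3(\cdot,1)=\pm f\circ\ell_1$, contrary to the choice of $f$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions.~I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HI} M.~Haragus and G.~Iooss, \emph{Local bifurcations, center manifolds, and normal forms in infinite-dimensional dynamical systems}, Springer, 2011.

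\bibitem{Hu} J.~Hu, \emph{An obstacle for higher regularity of geodesics in the space of K\"ahler potentials}, arXiv:1808.03498.

\bibitem{Joy} D.~Joyce, \emph{Constructing special Lagrangian $m$-folds in $\C^m$ by evolving quadrics}, Math. Ann. \textbf{320} (2001), 757--797.

\bibitem{KS} A.~Kapota and J.~P. Solomon, \emph{Toward the abelian category of positive Lagrangians}, arXiv:2611.17282.

\bibitem{KW} C.~E. Kenig and S.~M. Webster, \emph{The local hull of holomorphy of a surface in the space of two complex variables}, Invent. Math. \textbf{67} (1982), 1--21.

\bibitem{Law} G.~Lawlor, \emph{The angle criterion}, Invent. Math. \textbf{95} (1989), 437--446.

\bibitem{LV} L.~Lempert and L.~Vivas, \emph{Geodesics in the space of K\"ahler metrics}, Duke Math. J. \textbf{162} (2013), 1369--1381.

\bibitem{LM} R.~B. Lockhart and R.~C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{12} (1985), 409--447.

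\bibitem{McL} R.~C. McLean, \emph{Deformations of calibrated submanifolds}, Comm. Anal. Geom. \textbf{6} (1998), 705--747.

\bibitem{Mie} A.~Mielke, \emph{Reduction of quasilinear elliptic equations in cylindrical domains with applications}, Math. Methods Appl. Sci. \textbf{10} (1988), 51--66.

\bibitem{MW} J.~K. Moser and S.~M. Webster, \emph{Normal forms for real surfaces in $\C^2$ near complex tangents and hyperbolic surface transformations}, Acta Math. \textbf{150} (1983), 255--296.

\bibitem{RS} Y.~A. Rubinstein and J.~P. Solomon, \emph{The degenerate special Lagrangian equation}, Adv. Math. \textbf{310} (2017), 889--939.

\bibitem{S1} J.~P. Solomon, \emph{The Calabi homomorphism, Lagrangian paths and special Lagrangians}, Math. Ann. \textbf{357} (2013), 1389--1424.

\bibitem{S2} J.~P. Solomon, \emph{Curvature of the space of positive Lagrangians}, Geom. Funct. Anal. \textbf{24} (2014), 670--689.

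\bibitem{SY1} J.~P. Solomon and A.~M. Yuval, \emph{Geodesics of positive Lagrangians from special Lagrangians with boundary}, arXiv:2006.06058.

\bibitem{SY2} J.~P. Solomon and A.~M. Yuval, \emph{Special Lagrangian webbing}, arXiv:2010.12293, version of May 2026.

\bibitem{SZ} L.~Stolovitch and Z.~Zhao, \emph{Geometry of hyperbolic Cauchy-Riemann singularities and KAM-like theory for holomorphic involutions}, arXiv:2203.14584.

\end{thebibliography}

\end{document}
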